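\documentclass[aps,prl,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Gradient marker and its ``wake'' -- a universal wave pattern
in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A wave crossing a smooth 1D inhomogeneity carries a localized intensity
pattern, the gradient marker. We derive this pattern in any dimension, with
a proven error term, and find that in two or more dimensions it has an
unavoidable nonlocal part. This part survives as a ``wake'' even behind a
lens that is invisible to rays, and obeys an exact sum rule. As a result,
every smooth bounded inhomogeneity modulates the intensity behind it by at
least a constant times the squared wavelength, and its total cross section
is at least of the same order. These short-wave bounds are explicit, are
optimal in both wavelength and contrast, and need no assumption on caustics.
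If rays can be trapped, they hold outside a set of frequencies of
arbitrarily small measure.
\end{abstract}

\maketitle

Smoothly inhomogeneous media imprint characteristic patterns on light, sound
and matter waves. Familiar ones are diffraction at caustics [1], scars of
periodic orbits [2], and branched electron flow [3], all tied to the focusing
or recurrence of rays. Kaplan [4] pointed out a pattern that needs neither.
In 1D, a single traveling wave develops a ``gradient (G) marker'', a
modulation of second order in the wavelength that is confined to the region
where the refractive index varies. He proposed it for detection and
tomography, and left the 2D and 3D theory open.

Several ingredients of such a theory are known. The 1D marker is the first
correction of the phase-integral series [5]. Higher-order ray expansions in
several dimensions are classical [6], have been justified rigorously [7], and
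have been applied to intensities [8]. They do not say whether the corrections
can cancel outside the object. At any \emph{one} frequency, there are
isotropic media that do not scatter a given plane wave at all [9]. In the
other direction, Oksanen, Rakesh and Salo [10] proved that no smooth
inhomogeneity has the same response to a plane \emph{pulse} as empty space.
That theorem is qualitative and uses the full time-resolved field. Sum rules
bound the scattering integrated over all frequencies [11]. Results that
exclude invisibility to a plane wave at all but finitely many frequencies
have been obtained for planar bodies of constant index [12].

In this Letter we show that in $d\ge2$ dimensions the G-marker is the sum of
a local term, which reduces to that of [4] in 1D, and a nonlocal term that no
design of a bounded medium can remove. Behind a lens invisible to rays, the
nonlocal term forms a wake whose second moment grows at a strictly positive
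rate, given by the squared gradient of the ray amplitude. This leads to our
main result, Theorem 3: a sharp lower bound on the intensity pattern and on
the cross section of an \emph{arbitrary} smooth inhomogeneity. It needs one
plane wave, one high frequency, and no phase measurement. To our knowledge,
neither the sum rule nor the bound was known.

We use optical language and measure lengths in units of the scale $L$ of the
inhomogeneity. A scalar monochromatic field obeys
\begin{equation}
h^2\Delta u+n^2(x)\,u=0,\qquad h=(k_0L)^{-1},\qquad
x=(y,z)\in\mathbb R^{d-1}\times\mathbb R ,
\label{wave}
\end{equation}
where $k_0$ is the vacuum wave number. The index $n>0$ is infinitely smooth,
does not depend on $h$, and equals 1 outside a cylinder
$Z=\{|y|\le a,\ 0\le z\le\ell\}$. We write $N=\max n\ge1$, $G$ for the area of
the base of $Z$, and $\mathbf e$ for the unit vector along $z$. In quantum
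mechanics (QM), $n^2=1-U/E_0$ for a potential $U$ and an energy
$E_0>\max U$, and $h$ is proportional to $\hbar$. The field is
$u=e^{iz/h}+u_s$, with $u_s$ outgoing. The total cross section is
$\sigma=h\,\mathrm{Im}\oint\bar u_s\,\partial_\nu u_s$, taken over any surface
enclosing $Z$.

Let $R$ and $R_0$ be the outgoing inverses of $h^2\Delta+n^2$ and
$h^2\Delta+1$. We call a set $\mathcal T$ of values of $h$, accumulating at 0,
\emph{tame} if $\|1_ZR1_Z\|_{L^2\to L^2}\le Ch^{-p}$ on $\mathcal T$ for some
$C$ and $p$. Two known facts supply tame sets. If every ray escapes to infinity
(a nontrapping medium), all small $h$ form a tame set [13]. For any $n$, any
$d\ge2$ and any $\epsilon>0$, there is a tame set obtained by removing from the
half-line $1/h\ge1$ a set of measure less than $\epsilon$ [14]. \emph{All limits
$h\to0$ below are taken within a tame set.} On bounded sets $R_0=O(1/h)$. With
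$V=n^2-1$ we have $R=R_0-R_0VR_0+R_0VRVR_0$, so $R$, and hence $u$, is bounded
by a power of $1/h$ on every bounded set. We shall also use the form of the
kernel of $R_0$ away from the diagonal,
\begin{equation}
R_0(x,x')=h^{-(d+1)/2}\,c(x,x';h)\,e^{i|x-x'|/h},
\label{kernel}
\end{equation}
where $c$ and its derivatives are locally bounded uniformly in $h$.

The incident rays $X(\eta,s)$ are the geodesics of the metric $n^2dx^2$ with
$X=(\eta,s)$ for $s\le0$. Here $\eta$ is the launch point and $s$ the optical
length. To derive the marker, assume for now that there are no caustics in a
half-space $H=\{z<z_*\}$, $z_*>\ell$. By this we mean that $|\nabla S|=n$ has a
smooth solution in $H$ with $S=z$ for $z\le0$ and for large $|y|$, and with
$\partial_zS>0$ for $z\ge\ell$. Following $\nabla S$ backward, one stays in $H$
and reaches $z\le0$. Thus $(\eta,s)$ are coordinates in $H$, with $s=S$ and
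$\partial_s=n^{-2}\nabla S\cdot\nabla$. The ray intensity $\rho=A^2$, $A>0$, is
defined by
\begin{equation}
\mathrm{div}(\rho\nabla S)=0,\qquad \rho=1\ \text{ for } z\le0 .
\label{transport}
\end{equation}
Equivalently, $\rho n^2dx=d\eta\,ds$.

A field $Be^{i\Theta/h}$ with real $B>0$ and $\Theta$ solves Eq.~(\ref{wave})
if and only if
\begin{equation}
|\nabla\Theta|^2=n^2+h^2\Delta B/B,\qquad
\mathrm{div}(B^2\nabla\Theta)=0 .
\label{exact}
\end{equation}
We set $B^2=\rho(1+h^2m+\dots)$ and $\Theta=S+h^2\Phi+\dots$, with corrections
that vanish for $z\le0$. The terms of order $h^2$ give
\begin{equation}
\partial_s\Phi=-M,\qquad M\equiv-\frac{\Delta A}{2n^2A},\qquad
\mathrm{div}\big[\rho(m\nabla S+\nabla\Phi)\big]=0 .
\label{second}
\end{equation}
Since $\rho n^2dx=d\eta\,ds$ and $\nabla S\cdot\nabla\eta_i=0$, the last
equation reads in ray coordinates
\[
\partial_s(m+\partial_s\Phi)+\mathcal L_s\Phi=0,\qquad
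\mathcal L_s=\sum_{i,j}\partial_{\eta_i}\gamma^{ij}\partial_{\eta_j},\qquad
\gamma^{ij}=n^{-2}\,\nabla\eta_i\cdot\nabla\eta_j .
\]
The matrix $\gamma^{ij}$ is positive definite. Integrating along a ray, we
arrive at the $d$-dimensional G-marker,
\begin{equation}
m=M+W,\qquad
W(\eta,s)=\int_0^s ds'\,\mathcal L_{s'}\!\int_0^{s'}M(\eta,s'')\,ds'' .
\label{marker}
\end{equation}

\textbf{Theorem 1.} \emph{If there are no caustics in $H$, then uniformly on
each compact set $K\subset H$,}
\begin{equation}
|u|^2=\rho\,\big[1+h^2(M+W)+O(h^4)\big],\qquad
u\,e^{-iS/h}=A(1+ih\Phi)+O(h^2).
\label{thm1}
\end{equation}
\emph{The second expansion may be differentiated once.}

The proof follows the standard route [7]. Continue the series for $B^2$ and
$\Theta$ up to terms $h^{2J}\rho m_J$ and $h^{2J}\Phi_J$. At order $h^{2j}$,
Eqs.~(\ref{exact}) prescribe first $\partial_s\Phi_j$ and then
$\partial_sm_j$ in terms of known functions, and we integrate with zero
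upstream data. The resulting $v=Be^{i\Theta/h}$ equals $e^{iz/h}$ for $z\le0$
and for large $|y|$. Its residual $r=(h^2\Delta+n^2)v$ is $O(h^{2J+2})$,
together with all $(h\partial)^\alpha r$.

Choose $z_1<z_2<z_*$ with $K\cup Z\subset\{z<z_1\}$, and a smooth $\chi(z)$
equal to 1 for $z\le z_1$ and to 0 for $z\ge z_2$. Put
\[
f=[h^2\Delta,\chi](v-e^{iz/h}),\qquad
u_J=\chi v+(1-\chi)e^{iz/h}-R_0f .
\]
Then $u_J-e^{iz/h}$ is outgoing, and $(h^2\Delta+n^2)u_J=\chi r-VR_0f$. The
source $f$ is a sum of two waves with phases $S/h$ and $z/h$, whose amplitudes
have uniformly bounded derivatives and compact support in $z_1\le z\le z_2$.
For $x$ near $K\cup Z$ and $x'$ in that support, the phases $|x-x'|+S(x')$ and
$|x-x'|+z'$ have strictly positive $z'$-derivatives. By Eq.~(\ref{kernel}) and
repeated integration by parts in $z'$, $R_0f$ and its derivatives are
$O(h^\infty)$ near $K\cup Z$, that is, smaller than any power of $h$. Hence
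$u-u_J=-R(\chi r-VR_0f)$ is $O(h^{2J-p'})$ in $L^2$ on bounded sets, with $p'$
independent of $J$. Interior elliptic estimates turn this into a $C^1(K)$ bound
at the cost of another fixed power of $h$. Taking $J$ large proves
Eq.~(\ref{thm1}). $\square$

In 1D there is no $\mathcal L_s$, and $A=n^{-1/2}$. Then $W=0$, and
$h^2M=h^2\,\partial_z(n^{-3/2}\partial_zn)/(4n^{3/2})$ is exactly the marker
of [4]. For $d\ge2$, the divergence form of $\mathcal L_s$ gives
$\int W\,d\eta=0$ on each wave front contained in $H$, so $W$ only moves flux
from one ray tube to another.

However, $W$ cannot be absent. Suppose that the fronts $S\le s_1$, $s_1>0$, lie
in $H$ and that $W=0$ on them. Then $\mathcal L_s\Phi=0$ there. Multiplying by
$\Phi$, which has compact support in $\eta$, and integrating, we get $\Phi=0$
and so $M=0$. Thus $A$ is harmonic in the connected region $S<s_1$. It equals 1
upstream, hence throughout that region. By Eq.~(\ref{transport}), $S$ is then
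harmonic too, so $S=z$ and $n=1$ there. The purely local formula therefore
fails as soon as the wave meets the inhomogeneity.

Can the pattern at least vanish \emph{behind} the object, as it does in 1D? The
best candidates are media that we call \emph{ray-invisible}: they have no
caustics anywhere, and $S=z$, $\rho=1$ outside $Z$. Such a lens produces no
deflection, delay or shadow in ray optics. Behind it $M=0$, so that
$\Phi=\varphi(y)$ for $z\ge\ell$, with $\varphi=0$ for $|y|\ge a$. The last of
Eqs.~(\ref{second}) becomes $\partial_zm=-\Delta_y\varphi$, which is the
transport-of-intensity relation [15]. Everything thus depends on whether the
residual phase $\varphi$ can vanish.

\textbf{Theorem 2.} \emph{Behind a ray-invisible medium in $d\ge2$, on bounded
subsets of $z\ge\ell$,}
\begin{equation}
|u|^2=1+h^2\big[m(y,\ell)+(z-\ell)D(y)\big]+O(h^4),\qquad D=-\Delta_y\varphi ,
\label{wake}
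\end{equation}
\emph{and $\sigma=h^2\int\varphi^2dy+O(h^3)$. The wake obeys the sum rule}
\begin{equation}
\int|y|^2D\,dy=(d-1)\,\Gamma,\qquad \int\varphi\,dy=-\frac\Gamma2,\qquad
\Gamma\equiv\int|\nabla A|^2dx .
\label{sum}
\end{equation}
\emph{Moreover,}
\begin{equation}
\Gamma\ \ge\ \frac1{4N^2}\int\rho\,|\nabla n|^2dx,\qquad
\Gamma\ \ge\ \Gamma_0\equiv\frac{\pi^2}{2N(N+1)\ell^2}\int(n-1)^2dx .
\label{Gamma}
\end{equation}

Eq.~(\ref{wake}) follows from Theorem 1. To find $\sigma$, we compute the flux
of $u_s$ through a cylinder slightly larger than $Z$. On its entrance and side
faces $v=e^{iz/h}$, so they contribute $O(h^\infty)$. On the exit face, with
$q=u_se^{-iz/h}$, we get
\begin{equation}
\sigma=\int\big(|q|^2+h\,\mathrm{Im}\,\bar q\,\partial_zq\big)\,dy+O(h^\infty).
\label{flux}
\end{equation}
Here $q=ih\varphi+O(h^2)$ and $\partial_zq=O(h^2)$, which gives the stated
$\sigma$. Next, Eqs.~(\ref{transport}) and (\ref{second}) yield
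$\mathrm{div}(\rho\Phi\nabla S)=A\Delta A/2$. Integrating over the same
cylinder, we obtain
$\int\varphi\,dy=\frac12\int A\Delta A\,dx=-\Gamma/2$. Two integrations by parts
give $\int|y|^2D\,dy=-2(d-1)\int\varphi\,dy$, and Eq.~(\ref{sum}) follows.

For the first bound in Eq.~(\ref{Gamma}), let $Q$ be the Hessian of $S$, so that
$Q\nabla S=n\nabla n$ and $|\nabla n|\le|Q|$. Using Eq.~(\ref{transport}), we find
\[
\mathrm{div}\big[\rho\,Q\nabla S-\rho\,(\Delta S)\nabla S\big]
=\rho|Q|^2+n\nabla\rho\cdot\nabla n .
\]
The bracket vanishes outside $Z$. Therefore, in $L^2$ norms,
\[
\|A\nabla n\|^2\le\int\rho|Q|^2dx=-2\int nA\,\nabla A\cdot\nabla n\,dx
\le2N\,\|\nabla A\|\,\|A\nabla n\| ,
\]
which is the first bound.

For the second, note that $S-z$ has compact support. Testing
Eq.~(\ref{transport}) with it gives $\int\rho(n^2-\partial_zS)\,dx=0$, and also
$\int(1-\partial_zS)\,dx=0$. Adding these and using $\partial_zS\le n$, we get
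\begin{equation}
\int(n-1)(n\rho-1)\,dx\le0 .
\label{sign}
\end{equation}
Put $\kappa=1/(2N)$ and $b=\kappa n(n-1)$, so that $0<1+b\le(N+1)/2$. Minimizing
a quadratic in $A$, we have at every point
\[
(A-1)^2+\kappa(n-1)(nA^2-1)\ \ge\ \frac{b}{1+b}-\kappa(n-1)
=\frac{\kappa(1-\kappa n)(n-1)^2}{1+b}\ \ge\ \frac{(n-1)^2}{2N(N+1)} .
\]
By Eq.~(\ref{sign}), $\int(A-1)^2dx\ge\int(n-1)^2dx/[2N(N+1)]$. Finally, $A-1$
vanishes at $z=0$ and $z=\ell$, so
$\Gamma\ge(\pi/\ell)^2\int(A-1)^2dx\ge\Gamma_0$. $\square$

The sum rule explains the role of dimension. The mean residual phase is strictly
negative for every nontrivial lens. In 1D this is just a constant phase shift,
which no intensity measurement can see. In $d\ge2$ the shift is zero on rays
that miss the lens. The outgoing front is therefore bent, and the bending turns
into an intensity pattern that grows with distance.

We now drop all assumptions on the rays, allowing caustics, reflection and
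trapping. Place behind the object a detection region of any thickness $t>0$,
\[
\Omega=\{|y|<a',\ z_d<z<z_d+t\},\qquad a'>a,\quad z_d>\ell ,
\]
and let $\delta=\sup_\Omega\big||u|^2-1\big|$ be the depth of the pattern in it.

\textbf{Theorem 3.} \emph{Let $d\ge2$ and $n\not\equiv1$. If the medium is not
ray-invisible, then $\liminf\delta>0$ and $\liminf\sigma>0$. If it is
ray-invisible, then $\delta/h^2$ and $\sigma/h^2$ have finite positive limits.
In all cases,}
\begin{equation}
\liminf_{h\to0}\frac{\delta}{h^2}\ \ge\ \frac{(d-1)\,t\,\Gamma_0}{a^2G},\qquad
\liminf_{h\to0}\frac{\sigma}{h^2}\ \ge\ \frac{\Gamma_0^2}{4G}.
\label{main}
\end{equation}

Consider first a ray-invisible medium. The limits exist by Theorem 2. Since
$\int D\,dy=0$ and $D=0$ for $|y|>a$,
\[
(d-1)\Gamma=\int\big(|y|^2-a^2/2\big)D\,dy\le\tfrac12a^2G\max|D| .
\]
A linear function of slope $D$ has supremum modulus at least $t|D|/2$ on an
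interval of length $t$. This gives the first bound. The second follows from
$G\int\varphi^2dy\ge(\int\varphi\,dy)^2=\Gamma^2/4$.

It remains to prove that if $\delta\to0$ or $\sigma\to0$ along some sequence
$h\to0$, then the medium is ray-invisible. We pass to subsequences freely. Call
a phase-space point $(x_0,\xi_0)$ \emph{dark} if
$\|\beta(-ih\nabla)\,\chi u\|_{L^2}\to0$ for some smooth compactly supported
$\chi(x)$ and $\beta(\xi)$ with $\chi(x_0)\beta(\xi_0)\ne0$. The same then holds
for all cutoffs supported close enough to that point. We use the semiclassical
propagation estimate ([16], Theorem E.47). For solutions of Eq.~(\ref{wave})
that are locally bounded by a power of $1/h$, it implies that if one point
$(X,n^2\partial_sX)$ of a ray is dark, then every point of that ray is dark.
The argument has four steps.

\emph{(i) No point of an incident ray is dark.} Write $u=e^{iz/h}-R_0F$, where
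$F=Vu$ is supported in $Z$. Take cutoffs supported near $(x_0,\mathbf e)$, with
$x_0$ in $z<0$. For $x'\in Z$, the phase $|x-x'|-x\cdot\xi$ then has a strictly
negative $z$-derivative. By Eq.~(\ref{kernel}),
$\beta(-ih\nabla)\chi R_0F=O(h^\infty)$. On the other hand,
$\|\beta(-ih\nabla)\chi e^{iz/h}\|\to|\beta(\mathbf e)|\,\|\chi\|>0$. So the
upstream points are not dark, and propagation gives the claim.

\emph{(ii) Every point $(x,\xi)$ with $x\in\Omega$, $\xi_z>0$ and
$\xi\ne\mathbf e$ is dark.} Suppose first that $\delta\to0$. Since $\Omega$ is
convex, we can write $u=Be^{i\Theta/h}$ in it, with $B\to1$ uniformly. Elliptic
estimates on balls of radius $h$ bound every $(h\partial)^\alpha u$, and hence
every $(h\partial)^\alpha B$, on compact subsets. By interpolation, $h\nabla B$
and $h^2\Delta B$ tend to zero there. Eq.~(\ref{exact}) then gives
$|\nabla\Theta|\to1$ locally uniformly. After subtracting constants, a
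subsequence of $\Theta$ converges locally uniformly to some $\Theta_0$, with weak
convergence of the gradients. The equation $\mathrm{div}(B^2\nabla\Theta)=0$
shows that $\Theta_0$ is harmonic. Testing the same equation with
$\chi(\Theta-\Theta_0)$, where $\chi\ge0$ is a cutoff in $\Omega$, we get
\[
\int\chi B^2\,\nabla\Theta\cdot\nabla(\Theta-\Theta_0)\,dx
=-\int B^2(\Theta-\Theta_0)\,\nabla\Theta\cdot\nabla\chi\,dx\to0 .
\]
Thus the gradients converge strongly in $L^2_{\rm loc}$, and
$|\nabla\Theta_0|=1$. From $0=\Delta|\nabla\Theta_0|^2=2|\nabla^2\Theta_0|^2$ we
see that $\nabla\Theta_0$ is a constant vector $\mathbf e'$. It follows that
$(-ih\nabla-\mathbf e')u\to0$ in $L^2_{\rm loc}(\Omega)$. Dividing $\beta$ by a
nonvanishing component of $\xi-\mathbf e'$ shows that all points over $\Omega$
with $\xi\ne\mathbf e'$ are dark. The straight rays with $a<|\eta|<a'$ cross
$\Omega$ and are not dark, so $\mathbf e'=\mathbf e$.

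Suppose instead that $\sigma\to0$. Write $R_0-R_0^*=-2\pi i\,\Pi$, where
$\Pi\ge0$ is the spectral density of $-h^2\Delta$ at 1. Green's formula gives
$\sigma=(\pi/h)\langle\Pi F,F\rangle$. For $f$ supported in $\Omega$ we have
$\langle\Pi f,f\rangle\le Ch^{-1}\|f\|^2$. The Cauchy--Schwarz inequality for
$\Pi$ then yields $\|\Pi F\|_{L^2(\Omega)}\le C\sqrt\sigma\to0$. Now
\[
u=e^{iz/h}-R_0^*F+2\pi i\,\Pi F .
\]
The first term is negligible at $\xi\ne\mathbf e$. The second is negligible at
$x\in\Omega$, $\xi_z>0$, because the phase $-|x-x'|-x\cdot\xi$ has a strictly
negative $z$-derivative there. This proves (ii) in both cases.

\emph{(iii) Every incident ray exits along $\mathbf e$, without delay.} Fix
$z_0\in(z_d,z_d+t)$. Let $Y$ be the set of $\eta$ for which
$X_z(\eta,z_0)=z_0$ and $\partial_sX(\eta,z_0)=\mathbf e$. This set is closed and
contains all $|\eta|>a$. Let $\eta_0\in Y$ with $|\eta_0|\le a$. The point
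$X(\eta_0,z_0)$ has $|y|\le a$, since otherwise the ray would be a straight line
missing $Z$. So this point lies in $\Omega$. For $\eta$ near $\eta_0$, the point
$X(\eta,z_0)$ is also in $\Omega$, and the ray has $\xi_z>0$ there. By (i) and
(ii), its direction is exactly $\mathbf e$. Rays are orthogonal to wave fronts,
$\partial_sX\cdot\partial_\eta X=0$, so $X_z(\eta,z_0)$ is constant near
$\eta_0$. Hence $Y$ is open as well, and $Y=\mathbb R^{d-1}$.

\emph{(iv) There are no caustics and no shadow.} Here we use first arrival
times, an idea taken from [10]. A ray that has left the convex set $Z$ is
straight and never returns. By (iii), each incident ray is therefore at a height
$z'>\ell$ exactly when $s=z'$. The metric $n^2dx^2$ is complete, so every point
with $z>0$ is joined to the plane $z=0$ by a shortest path, which is an incident
ray. Thus all points at height $z'>\ell$ are at distance $z'$ from that plane,
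and every incident ray is a shortest path for all $s>0$. A geodesic normal to a
closed submanifold stops minimizing the distance beyond a focal point, and beyond
any point that another such minimizer reaches [17]. Hence $X$ is a
diffeomorphism of $\mathbb R^d$. The eikonal $S$ is then smooth everywhere and
equals $z$ outside $Z$.

Theorem 1 now applies. Behind the object, $\rho$ depends only on $y$, and it
equals 1 for $|y|\ge a$. We obtain $\delta\to\max_y|\rho-1|$, and the argument
leading to Eq.~(\ref{flux}) gives $\sigma\to\int(A-1)^2dy$. Either hypothesis
forces $\rho=1$ for $z\ge\ell$. The medium is therefore ray-invisible, which
completes the proof. $\square$

One consequence is that \emph{a smooth nontrapping medium with $n\not\equiv1$ in
$d\ge2$ can be invisible to a given plane wave at only finitely many
frequencies}. Indeed, by Theorem 3 the wave numbers $k=1/h$ with $\sigma=0$ are
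bounded. In a ball containing $Z$, consider the solution of
$(\Delta+k^2n^2)w=-k^2Ve^{ikz}$ with zero Dirichlet data. Its normal derivative
on the boundary is meromorphic in $k\in\mathbb C$. Apart from the discrete set of
Dirichlet eigenvalues, it vanishes at $k>0$ exactly when $\sigma=0$, by Rellich's
lemma. So it is not identically zero, and it has finitely many zeros in any
bounded interval.

To see that Eq.~(\ref{main}) is optimal, we construct lenses from their eikonal,
as in [9], using the mirror symmetry familiar from invisible billiards [18]. Let
$\psi\not\equiv0$ be smooth, supported inside $Z$, and even about the midplane
$z=\ell/2$. Set
\begin{equation}
S=z+\varepsilon\,\partial_z^3\psi,\qquad
n=|\nabla S|=1+\varepsilon\,\partial_z^4\psi+O(\varepsilon^2).
\label{lens}
\end{equation}
For small $\varepsilon$ we have $\partial_zS>0$, so there are no caustics and every
ray crosses the midplane. Since $S(y,\ell-z)=\ell-S(y,z)$, the function
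$\rho(y,\ell-z)$ solves the same transport equation as $\rho$. The two agree on
the midplane, hence everywhere. Thus $\rho=1$ for $z\ge\ell$, and the lens is
\emph{exactly} ray-invisible. It is also nontrapping: along the flow of
$|\xi|^2-n^2$ on $|\xi|=n$, the quantity $x\cdot\xi$ increases at the rate
$2n(n+x\cdot\nabla n)$, which is bounded below by a positive constant.

All the coefficients depend smoothly on $\varepsilon$. To first order,
Eqs.~(\ref{transport})--(\ref{marker}) give
\[
A=1-\frac\varepsilon2\Delta\partial_z^2\psi,\qquad
\Phi=-\frac\varepsilon4\Delta^2\partial_z\psi,\qquad
M=\frac\varepsilon4\,\partial_z^2\Delta^2\psi,\qquad
W=\frac\varepsilon4\,\Delta_y\Delta^2\psi .
\]
Inside the lens the marker is thus $m=\varepsilon\Delta^3\psi/4+O(\varepsilon^2)$,
and its local and nonlocal parts are of the same order. Outside the lens all the
first-order corrections vanish. Hence $\lim\delta/h^2=O(\varepsilon^2)$ and
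$\lim\sigma/h^2=O(\varepsilon^4)$, while $\Gamma_0$ is of exact order
$\varepsilon^2$. Both bounds in Eq.~(\ref{main}) are therefore attained up to
constant factors, in wavelength and in contrast, in every $d\ge2$. The wake of
this lens is of second order in $\varepsilon$, so a calculation linear in the
contrast would miss it.

The results have definite limits. They concern scalar waves, and we do not claim
that the constants in Eq.~(\ref{main}) are best possible. For trapping media we
say nothing about the excluded frequencies. It is also essential that $n$ be
fixed as $h\to0$. If $n^2$ of a ray-invisible lens is replaced by
$n^2(1+2h^2M)$, then $Ae^{iS/h}$ solves Eq.~(\ref{wave}) exactly and nothing is
scattered. This is the single-frequency design of [9]; the correction it needs
is just the local marker. The wavelength at which the bounds set in must
therefore depend on the medium.

Several uses suggest themselves. (a) The detection of smooth objects proposed in
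[4] needs no access to their interior, since a thin region behind the object
always shows a pattern at least of order $h^2$. (b) For a ray-invisible lens, the
second moments of two intensity images at different distances give $\Gamma$, and
Eq.~(\ref{Gamma}) turns this into an upper bound on the hidden contrast. (c)
Eq.~(\ref{main}) is a floor for any smooth, isotropic, nondispersive cloak, even
one meant to work in a single direction. (d) In QM, a nontrapping potential that
leaves a classical beam undisturbed, in the sense of ray-invisibility, has a cross
section of exact order $\hbar^2$. In 1D, by contrast, above-barrier reflection
from a smooth potential is smaller than any power of $\hbar$.

In conclusion, we obtained the gradient marker in any dimension and showed that
its localization is special to 1D. In higher dimensions a smooth bounded
inhomogeneity either leaves a pattern of order one or, if it is invisible to rays,
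leaves a wake of exactly second order in the wavelength. The wake obeys a sum rule
with a definite sign, and this sets a sharp universal limit on how weakly such a
medium can scatter short waves.

\end{document}
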